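# How to solve a spherical glass with any number of coupled clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute rigorously the quenched free energy of $m$ attractively coupled clones of a mixed spherical spin glass, for every real $m>0$, every coupling and every temperature. Nested molecules of clones are also covered, with exponents in any order. For $m>1$ the answer is a maximum over one number, and it involves only the uncloned system at a rescaled temperature. In the $p$-spin model we prove that the glass transition survives at all couplings, and we find a glass–glass transition when the clones are numerous. For $m<1$ and weak coupling, the cloned liquid is exact only in a wedge that reaches zero coupling at a single value of $m$.

## 1 Introduction

The cloning method [2,3] obtains the thermodynamics of a glass from a liquid of molecules made of $m$ copies of the system. Mézard [1] tested it on the spherical $p$-spin model. He obtained the phase diagram of two coupled copies at $p=4$ by extremising a replica Ansatz numerically. For general $m$ he considered an infinitesimal coupling, and argued that it binds the molecules when $m<1$. Here we solve the coupled system for all $m>0$ and all couplings, without an Ansatz.

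Coupled copies have often been studied with replicas [4–6]. A recent computation for the perceptron [7] still has to assume that the copies play symmetric roles. The rigorous results are of two kinds:

- For an integer number of copies there are bounds and variational formulas over matrix-valued order parameters [8–10].
- For exponents $0<m_1<\dots<m_k<1$, the cloned system is the enriched, or multiscale, spin glass [11–14].

In the second case our Theorem 1 is a dual form of a known formula. To our knowledge it is new when the exponents exceed one or are not increasing, and so are the one-variable formula and the phase diagrams that follow from it.

The proof uses Subag's uniform concentration of orthogonal replicas [15], in the constructive spirit of Huang and Sellke [16]. It also uses the duality of Jagannath and Tobasco [17], Chatterjee's multiple valleys argument [19], and the idea of stochastic localisation [20]. Maximum formulas for uncloned systems appear in [17,25]. The additional step is a recursion that averages one Gaussian field at a time and needs no ordering of the exponents.

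## 2 The general strategy

### 2.1 Defining the clones

Write $\langle y,y'\rangle=y\cdot y'/N$ and $\|y\|^2=\langle y,y\rangle$. Let $S$ be the sphere $\|\sigma\|=1$ in $\mathbb R^N$, with its uniform probability measure. Let $H$ be the centred Gaussian polynomial with
$$\mathbb E\,H(y)H(y')=N\xi(\langle y,y'\rangle).$$
Here $\xi\neq0$ is a polynomial with non-negative coefficients and $\xi(0)=\xi'(0)=0$. The Boltzmann weight is $e^{H}$, so $\xi$ contains a factor $\beta^2=1/T^2$. We use the standard fact that the Lipschitz constant of $\bar H=H/N$ on the unit ball has bounded mean, and is at most a constant $C$ with probability tending to one.

Let $Z(h)=\int_S e^{H(\sigma)+h\cdot\sigma}d\sigma$, and let $z$ be a standard Gaussian vector. Following Monasson [2], set
$$\mathcal Z_m=e^{-mN\lambda/2}\,\mathbb E_z\,Z(\sqrt\lambda z)^m,\qquad \lambda=\beta\epsilon>0 .\tag{1}$$
For integer $m$, this is exactly the partition function of $m$ copies with attraction energy $-\epsilon\sum_{a<b}\sigma^a\cdot\sigma^b$. For other $m>0$ it defines the clones.

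To clone repeatedly, put $f=N^{-1}\log Z$ and
$$\mathcal R_{m,\tau}u(h)=\frac1{mN}\log\mathbb E_z\,e^{mNu(h+\sqrt\tau z)} .$$
Given $m_1,\dots,m_k>0$ and $\lambda_1,\dots,\lambda_k>0$, let $\Lambda_j=\lambda_1+\dots+\lambda_j$, $\Lambda_0=0$, $\Lambda=\Lambda_k$, and
$$\psi_N=\mathcal R_{m_1,\lambda_1}\cdots\mathcal R_{m_k,\lambda_k}f(0)-\Lambda/2 .\tag{2}$$
For $k=1$ this is $(mN)^{-1}\log\mathcal Z_m$. If $m_k$ and all ratios $m_j/m_{j+1}$ are integers, it describes $m_1$ real copies grouped into nested molecules.

### 2.2 The free energy

For a function $b\ge0$ on $[0,1)$, define
$$I(b)=\int_0^1(1-s)\Big(b(s)-\frac1{1-s}\Big)^2ds,\qquad \Gamma_b(r)=\xi(r)-\int_0^r(r-s)\,b(s)^2ds,$$
$$\Gamma_b^*(t)=\max_r\,[\Gamma_b(r)+tr].$$
If $I(b)<\infty$, the triangle inequality gives $\Gamma_b(r)\to-\infty$ as $r\to1$, so the maximum exists.

**Theorem 1.** *Put $m_0=0$ and $m_{k+1}=1$. Then $\psi_N$ converges in probability to $\psi$, where*
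$$2\psi=\xi(1)+\sup_{I(b)<\infty}\Big\{-I(b)-\sum_{j=0}^k(m_{j+1}-m_j)\,\Gamma_b^*(\Lambda_j)\Big\}.\tag{3}$$

The next three subsections prove this, first at zero temperature.

### 2.3 Ground states around an arbitrary point

For $0\le q\le q'\le1$, let $H^q$ be the model with mixture $\xi(q+r)-\xi(q)-\xi'(q)r$. Define
$$E_\tau(q,q')=\lim_{N\to\infty}\frac1N\max_{\|v\|^2=q'-q}\,[H^q(v)+\sqrt\tau\,z\cdot v].$$
This is continuous in $(q,q')$. We quote the ground state formula [17,18] in the dual form of [17], rescaled to our interval. For $q<q'$,
$$E_\tau(q,q')=\max_{b\ge0}\int_q^{q'}b ,\tag{4}$$
where $D(r)=\tau+\int_q^r(\xi''-b^2)$ must satisfy $D(q')=0$ and $\int_r^{q'}D\ge0$ for all $r\in[q,q']$.

We need this energy to be available around every point, including points that depend on $H$. Let $z^1,\dots,z^n$ be independent fields, and let $y=\sqrt q\,\omega$ with $\omega\in S$. Put
$$M_n=\max\ \frac1n\sum_{i=1}^n\Big[\bar H(y+v^i)-\bar H(y)+\sqrt\tau\langle z^i,v^i\rangle\Big].$$
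The maximum is over $v^i$ orthogonal to $\omega$ and to each other, with $\|v^i\|^2=q'-q$.

**Lemma 1.** *Fix $\eta>0$ and take $n$ large enough. With probability tending to one, $|M_n-E_\tau(q,q')|\le\eta$ for all $\omega,q,q'$ simultaneously.*

*Proof.* Increments of $H$ along orthogonal directions are uncorrelated. The process being maximised therefore has variance at most $(\xi(1)+\tau)/(nN)$. So $M_n$ deviates from its mean by $\eta/4$ with probability at most $2e^{-cnN\eta^2}$.

A rotation taking $\omega$ to $\omega'$ can be chosen to move every unit vector by at most $\|\omega-\omega'\|$. Hence, when $\bar H$ is $C$-Lipschitz and all $\|z^i\|\le2$, the modulus of continuity of $M_n$ in $(\omega,q,q')$ is independent of $n$ and $N$. A net of size $e^{C(\eta)N}$ suffices, and the union bound succeeds for large $n$. It remains to find the mean at fixed $(q,q')$.

On $\omega^\perp$, the process $H(y+v)-H(y)$ has the law of $H^q(v)+\sqrt{\xi'(q)}\,z^0\cdot v$, with $z^0$ a further independent field. The second term contributes $O(n^{-1/2})$, because the average of the $v^i$ has norm at most $n^{-1/2}$. Dropping the orthogonality constraint gives $\mathbb EM_n\le E_\tau+O(n^{-1/2})+o(1)$.

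For the converse we adapt [19]. Let $K$ be $H^q$ rescaled to the unit sphere. Its mixture $\zeta$ has no linear term, so $|\zeta(r)|\le cr^2$. Put $K^i=\sqrt s\,K+\sqrt{1-s}\,\tilde K^i$, with independent copies $\tilde K^i$. Draw $w^i$ independently from the Gibbs measures proportional to
$$\exp\theta\big[K^i(w)+\sqrt{\tau(q'-q)}\,z^i\cdot w\big].$$

Let $R=\langle w^1,w^2\rangle$ and $\varphi(s,\kappa)=\mathbb E\,e^{\kappa NR^2}$. Gaussian integration by parts writes $\partial_s\varphi$ as four terms $\pm\theta^2N\,\mathbb E[e^{\kappa NR^2}\zeta(R')]$, where each $R'$ has the same law as $R$. By the rearrangement inequality,
$$\partial_s\varphi\le4c\theta^2\,\partial_\kappa\varphi\qquad(\kappa\ge0).$$
At $s=0$ the $w^i$ are independent and uniform, so $\varphi(0,1/4)$ is bounded. Thus $\varphi(s_0,1/8)$ is bounded for some $s_0(\theta)>0$, and $\mathbb ER^2=O(1/N)$ at $s_0$.

Now expand the matrix $N^{-1}w^1(w^1)^{\mathsf T}$, averaged over $z^1$ and the Gibbs measure, in Hermite polynomials of $K^1$. This gives $\mathbb ER^2=\sum_j a_js^j$ with $a_j\ge0$ and $\sum_j a_j\le1$. The bound at $s_0$ forces each $a_j\to0$. Hence $\mathbb ER^2\to0$ for every $s<1$.

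By the Lipschitz bound, each $w^i$ has mean energy per spin within $O(\theta^{-1}\log\theta)$ of its ground state. Replacing $K^i$ by $K$ costs $O(\sqrt{1-s})$, and orthogonalising the $w^i$ costs $o(1)$. Letting $N\to\infty$, then $s\to1$ and $\theta\to\infty$, gives $\liminf\mathbb EM_n\ge E_\tau-O(n^{-1/2})$. ∎

### 2.4 Averaging over one field

Let $P$ be a continuous function whose domain is $[0,1]$ or $\{1\}$. Set
$$G_P(h)=\max_y\big\{\bar H(y)+\langle h,y\rangle+P(\|y\|^2)\big\}.$$
Define
$$P^-(q)=\max_{q'\ge q}\{E_\tau(q,q')+P(q')+\tfrac12m\tau q\},\qquad P^+(q)=\max_{q'\ge q}\{E_\tau(q,q')+P(q')+\tfrac12m\tau q'\}.$$

**Lemma 2.** *For every $m>0$, in probability and uniformly for bounded $\|h\|$,*
$$G_{P^-}(h)-o(1)\le\mathcal R_{m,\tau}G_P(h)\le G_{P^+}(h)+o(1).$$

*Proof.* We fix $H$ such that the event of Lemma 1 has conditional probability $1-o(1)$.

For the lower bound, take any $y$ with $\|y\|^2=q$. Shift $z$ by $m\sqrt\tau\,y$ and apply Jensen's inequality:
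$$\mathcal R_{m,\tau}G_P(h)\ge\mathbb E_zG_P(h+m\tau y+\sqrt\tau z)-\tfrac12m\tau q .$$
Write the expectation as an average over $n$ independent fields $z^i$. In the $i$-th term, use the trial point $y+v^i$, where the $v^i$ attain $M_n$. The terms linear in the averages of the $v^i$ and of the $z^i$ are $O(n^{-1/2})$. Lemma 1 then gives the bound.

For the upper bound, we use the Gaussian infimum-convolution inequality [23]:
$$\log\mathbb E\,e^{\phi(z)}\le\mathbb E\sup_{z'}\big[\phi(z')-\tfrac12|z-z'|^2\big],$$
where $|\cdot|$ is the Euclidean norm. It gives
$$\mathcal R_{m,\tau}G_P(h)\le\mathbb E_zG_{\tilde P}(h+\sqrt\tau z),\qquad\tilde P(q)=P(q)+\tfrac12m\tau q.$$

Fix $n$ and $\delta>0$. By Ramsey's theorem there is a number $n'$ with the following property. Any $n'$ points of the unit ball contain $n$ points whose squared norms agree within $\delta$, and whose pairwise overlaps agree within $\delta$.

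By Gaussian concentration we can choose fields $z^1,\dots,z^{n'}$ such that:

- each $G_{\tilde P}(h+\sqrt\tau z^i)$ is within $\eta$ of its mean, and $\|z^i\|\le2$;
- every $n$-subset satisfies Lemma 1 and has average $\bar z$ with $\|\bar z\|\le2n^{-1/2}$.

Apply Ramsey's theorem to the maximisers, and relabel the selected ones $y^1,\dots,y^n$. Let $y$ be their barycentre. Put $v^i=y^i-y$, $q=\|y\|^2$ and $q'=\max_i\|y^i\|^2\ge q$.

Up to $O(\delta)$, the Gram matrix of $(y,v^1,\dots,v^n)$ is $q\oplus(q'-q)\frac n{n-1}\Pi$, where $\Pi$ projects orthogonally to $(1,\dots,1)$. The matrix square root is continuous, and the columns of $\Pi$ are within $n^{-1/2}$ of those of the identity. So we can make the family orthogonal, with squared norms $q$ and $q'-q$, by moving each vector by $O(n^{-1/2})+o_\delta(1)$.

Since $\sum_iv^i=0$,
$$\frac1n\sum_iG_{\tilde P}(h+\sqrt\tau z^i)=\langle h+\sqrt\tau\bar z,y\rangle+\frac1n\sum_i\big[\bar H(y^i)+\sqrt\tau\langle z^i,v^i\rangle+\tilde P(\|y^i\|^2)\big].$$
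By Lemma 1 and the Lipschitz bound, the right side is at most
$$\bar H(y)+\langle h,y\rangle+E_\tau(q,q')+\tilde P(q')+\eta+O(n^{-1/2})+o_\delta(1).$$
Let $\delta\to0$, then $n\to\infty$ and $\eta\to0$. ∎

The lemma can be iterated. Indeed $\mathcal R_{m,\tau}$ is monotone and preserves 1-Lipschitz functions. For such functions, the region $\|z\|>K_0(m,\tau)$ carries an exponentially small fraction of the integral. So only bounded fields matter.

Start from $g(h)=\max_S[\bar H(\sigma)+\langle h,\sigma\rangle]$. We claim that, for $k\ge1$,
$$\mathcal R_{m_1,\lambda_1}\cdots\mathcal R_{m_k,\lambda_k}g(0)\ \longrightarrow\ \mathcal G=\sup_b\Big\{\int_0^1b+\frac12\sum_{j=1}^km_j\big[\Gamma_b^*(\Lambda_j)-\Gamma_b^*(\Lambda_{j-1})\big]\Big\}.\tag{5}$$
Here $b\ge0$ ranges over the functions in $L^2[0,1]$ for which $\Gamma_b(r)+\Lambda r$ is maximal at $r=1$, with zero derivative there.

Since $\mathcal R_{m,\tau}\mathcal R_{m,\tau'}=\mathcal R_{m,\tau+\tau'}$, we may refine the $\Lambda_j$ to a grid $0=t_0<\dots<t_J=\Lambda$. Let $\tau_\ell=t_\ell-t_{\ell-1}$, and let $\bar m_\ell$ be the exponent on that step. By Lemma 2, the left side of (5) lies asymptotically between
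$$\mathcal G^\pm=\max_{0\le q_0\le\dots\le q_J=1}\Big\{E_0(0,q_0)+\sum_{\ell=1}^J\big[E_{\tau_\ell}(q_{\ell-1},q_\ell)+\tfrac12\bar m_\ell\tau_\ell\,q^\pm_\ell\big]\Big\},$$
where $q_\ell^-=q_{\ell-1}$ and $q^+_\ell=q_\ell$. The gap is at most $\frac12\max_\ell\bar m_\ell\tau_\ell$, which vanishes with the mesh. It suffices to show $\mathcal G^-\le\mathcal G\le\mathcal G^+$.

- By continuity, we may take $0<q_0<\dots<q_J$ in $\mathcal G^-$. Glue together the optimisers of (4). Then $\Gamma_b'(q_\ell)=-t_\ell$ and, by induction, $q_\ell$ maximises $\Gamma_b(r)+t_\ell r$ on $[0,q_\ell]$. So $b$ is admissible, and $\Gamma_b^*(t_\ell)-\Gamma_b^*(t_{\ell-1})\ge\tau_\ell q_{\ell-1}$. Hence $\mathcal G^-\le\mathcal G$.
- Conversely, given an admissible $b$, take $q_0=0$, $q_J=1$, and otherwise let $q_\ell$ maximise $\Gamma_b(r)+t_\ell r$. These maximisers are interior, because $\Gamma_b'(0)=0$ and $\Gamma_b'(1)=-\Lambda$. So $\Gamma_b'(q_\ell)=-t_\ell$, and each piece of $b$ is feasible in (4). Also $\Gamma_b^*(t_\ell)-\Gamma_b^*(t_{\ell-1})\le\tau_\ell q_\ell$. Hence $\mathcal G\le\mathcal G^+$.

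This proves (5).

### 2.5 Returning to positive temperature

One more strong field, with exponent one, converts $g$ into $f$. Write $z=\varrho\omega$ with $\omega$ uniform on $S$. For bounded $\|h\|$, the function $\phi=\bar H+\langle h,\cdot\rangle$ is $C'$-Lipschitz. Since $\langle\omega,\sigma\rangle=1-\frac12\|\sigma-\omega\|^2$,
$$0\le g(h+\sqrt Lz)-\phi(\omega)-\sqrt L\varrho\le\min\Big(2C',\frac{C'^2}{2\sqrt L\varrho}\Big).$$
The radius has large deviation rate $\frac12(\varrho^2-1)-\log\varrho$. Laplace's method gives, as $N\to\infty$ and then $L\to\infty$,
$$\mathcal R_{1,L}\,g(h)=f(h)+\tfrac12(L+\log L+1)+o(1).$$
Let $\mathcal G_L$ be (5) with the extra level $(1,L)$. It remains to find the limit of $2\mathcal G_L-\Lambda-L-\log L-1$.

An admissible $b$ now has $\int_0^1b^2=\xi'(1)+\Lambda+L$, which we call $1/\kappa$. It also has $\Gamma_b^*(\Lambda+L)=\Gamma_b(1)+\Lambda+L$. Completing the square gives
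$$2\mathcal G_L-\Lambda-L-\log L-1=\xi(1)+\log\frac{1+\kappa}{\kappa L}+\sup_b\{-I_\kappa(b)+Q(b)\}.\tag{6}$$
Here $I_\kappa$ is $I$ with $1-s$ replaced by $1+\kappa-s$, and
$$Q(b)=-\sum_{j=0}^k(m_{j+1}-m_j)\Gamma_b^*(\Lambda_j)\le\sum_{j=1}^k m_j\lambda_j .$$
The logarithm in (6) tends to zero.

Suppose $I_\kappa(b)\le c$ with $\kappa$ small, or $I(b)\le c$. The triangle inequality gives a $\delta=\delta(c)>0$ with $\int_0^{1-\delta}b^2>\xi'(1)+\Lambda$. Then $Q(b)$ depends only on the restriction of $b$ to $[0,1-\delta]$. On that interval, the contributions to $I_\kappa$ and $I$ differ by $O(\kappa)$.

Replacing the tail of $b$ by $1/(1-s)$ therefore bounds the upper limit of (6) by (3).

Conversely, take $b$ with $I(b)<\infty$, and reduce $\delta$ so that $4\delta^2\xi''(1)\le1$. Replace the tail by $1/(1+\kappa'-s)$, choosing $\kappa'$ so that $\int b^2=1/\kappa$. Then $\kappa'=\kappa+O(\kappa^2)$, and the tail contributes $O(\kappa^2)$ to $I_\kappa$. For small $\kappa$ we have $\Gamma_b'(r)+\Lambda+L=\int_r^1(b^2-\xi'')\ge0$ for all $r$, so the new function is admissible. This gives the matching lower limit and proves Theorem 1. ∎

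### 2.6 More than one clone: the centre of mass

From now on $k=1$, so that
$$2\psi=\xi(1)+\sup_b\big\{-I(b)-m\Gamma_b^*(0)+(m-1)\Gamma_b^*(\lambda)\big\}.\tag{7}$$

Let $x\ge0$ have bounded variation on $[0,1]$ and equal $1$ near $1$. It need not be monotone. The signed measure $dx$ includes the atom $x(0)\delta_0$. With $\hat x(s)=\int_s^1x$, the Crisanti–Sommers functional is
$$2\mathcal C(x)=\int_0^1\Big[\xi'x+\frac1{\hat x}-\frac1{1-s}\Big]ds .$$
Using $\hat x(s)=1-s-\int(r-s)_+\,dx(r)$, one obtains for every $b$ with $I(b)<\infty$
$$2\mathcal C(x)=\xi(1)-I(b)-\int\Gamma_b\,dx+\int_0^1\hat x\,(b-1/\hat x)^2ds.\tag{8}$$
In particular, the first variation of $2\mathcal C$ is $-\int\Gamma_{1/\hat x}\,d(\delta x)$.

We recall the uncloned solution [21,22]. The limit $F$ of $f(0)$ is the minimum of the strictly convex functional $\mathcal C$ over distribution functions. The minimiser $x_P$ has $dx_P$ supported on the maximisers of $\Gamma_P=\Gamma_{b_P}$, where $b_P=1/\hat x_P$. Let $q_*$ be the largest maximiser of $\Gamma_P$. By (8), the gap between the annealed and quenched free energies is
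$$\Delta[\xi]=\tfrac12\xi(1)-F=\tfrac12\min_b\{I(b)+\Gamma_b^*(0)\}.\tag{9}$$

For $dx=m\delta_0+(1-m)\delta_q$, write $\Gamma_{m,q}=\Gamma_{1/\hat x}$ and
$$A_m(q)=2\mathcal C(x)=\xi(1)+(m-1)\xi(q)+\frac{m-1}m\log(1-q)+\frac1m\log\big(1+(m-1)q\big).$$
The cloned liquid free energy of [1] is $-TA_m(q)/2$. The first variation gives
$$\partial_mA_m(q)=\Gamma_{m,q}(q),\qquad \partial_qA_m(q)=(m-1)\Gamma_{m,q}'(q).\tag{10}$$

The centre of mass of $m$ copies with mutual overlap $q$ has squared norm $\rho=(1+(m-1)q)/m$. Define
$$V(q)=\tfrac12A_m(q)-\frac1m\,\Delta\big[m^2\xi(\rho\,\cdot)\big].$$

**Theorem 2.** *For every mixture, every real $m>1$ and every $\lambda>0$,*
$$\psi=\max_{q_*\le q<1}\Big\{V(q)+\tfrac12(m-1)\lambda q\Big\},\tag{11}$$
*and all maximisers exceed $q_*$.*

Thus the only correction to the liquid formula comes from the freezing of the centre of mass.

*Proof.* Put
$$W(q)=\xi(1)+\sup_b\{-I(b)+(m-1)\Gamma_b(q)-m\Gamma_b^*(0)\}.$$
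Define $\bar W(q)$ in the same way, with $\Gamma_b^*(0)$ replaced by $\max_{[0,q]}\Gamma_b$. By (7), $2\psi=\sup_q\{W(q)+(m-1)\lambda q\}$. We have $W\le2F$ by (9), and $b_P$ gives equality at $q_*$. So only $q\ge q_*$ matters.

We first show that, for all $q\in[0,1)$,
$$W(q)\le2V(q)\le\bar W(q).\tag{12}$$
Let $a(s)=m(\rho-s)$. By (8),
$$\xi(1)-I(b)+(m-1)\Gamma_b(q)=A_m(q)-\int_0^qa\,(b-1/a)^2-\int_q^1(1-s)\Big(b-\frac1{1-s}\Big)^2 .$$
Applying (9) to the function $m\rho\,b(\rho\,\cdot)$ gives
$$\frac2m\Delta\big[m^2\xi(\rho\,\cdot)\big]=\min_b\Big\{\int_0^\rho a\,(b-1/a)^2+m\sup_{[0,\rho)}\Gamma_b\Big\}.$$
Discarding the interval $(q,\rho)$ gives the second inequality of (12). For the first, note that $a\le1-s$ on $[q,\rho)$. Replace $b$ there by $b+1/a-1/(1-s)$. This lowers $\Gamma_b$, and the new cost on $[q,\rho)$ is at most the old cost on $[q,1)$.

Next we show that
$$\bar W(q)=\min\big\{2\mathcal C(x):\ dx=m\mu-(m-1)\delta_q,\ \mu\text{ a probability on }[0,q]\big\}.\tag{13}$$
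Equation (8) gives "$\le$". The minimiser is unique by strict convexity. Its first-order condition places $\mu$ on the maximisers of $\Gamma_b$ in $[0,q]$, where $b=1/\hat x$. This $b$ gives equality.

Represent $\mu$ as the dilation by $q$ of a measure on $[0,1]$. Then $\bar W$ is continuous, and Danskin's theorem gives, for $q>0$,
$$\bar W'(q)=(m-1)\Gamma_b'(q)-\frac mq\int r\,\Gamma_b'(r)\,d\mu=\big(x(q-)-1\big)\Gamma_b'(q).\tag{14}$$
Here we used that $\Gamma_b'$ vanishes at interior maximisers.

Since $\bar W\le A_m\to-\infty$ as $q\to1$, the function $\bar W(q)+(m-1)\lambda q$ has a maximiser $q$ on $[q_*,1)$. Let $x,b$ be the corresponding optimisers, and let $M=\max_{[0,q]}\Gamma_b$. We claim that $\Gamma_b(q)<M$. Suppose instead that $\Gamma_b(q)=M$.

- If $\Gamma_b'(q)=0$, which includes the case $q=0$, the same $b$ gives $\bar W(q+\eta)\ge\bar W(q)-o(\eta)$. This contradicts maximality.
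- If $\Gamma_b'(q)>0$, maximality and (14) force $x(q-)<1$, so $x$ is a distribution function. As $x_P$ is allowed in (13), we get $x=x_P$. Then $q$ is a global maximiser of $\Gamma_P$, contradicting $\Gamma_b'(q)>0$.

So $\Gamma_b(q)<M$. If $\Gamma_b$ returned to the level $M$ at a first point $r>q$, the same $b$ would give $\bar W(r)>\bar W(q)$, again contradicting maximality. Hence $\Gamma_b^*(0)=M$, and $W(q)=\bar W(q)$. Together with (12), this proves (11).

Finally, $2F=W(q_*)\le\bar W(q_*)\le2\mathcal C(x_P)=2F$. So the optimiser at $q_*$ is $x_P$, for which $\Gamma_b(q_*)=M$. Thus $q_*$ is not a maximiser. ∎

For integer $m$, the symmetry between the copies follows. If the maximiser $q$ is unique, $\psi$ is differentiable in $\lambda$. By convexity of $\psi_N$, the sum $\sum_{a<b}\langle\sigma^a,\sigma^b\rangle$ then concentrates at $\binom m2q$. The copies are independent and identically distributed given $z$, so their overlaps are non-negatively correlated. Each overlap therefore has variance at most that of the sum, and converges to $q$.

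### 2.7 Less than one clone: when is the liquid exact?

For $0<m<1$, define the liquid value
$$\psi_{\rm liq}=\tfrac12\min_q\{A_m(q)-(1-m)\lambda q\}.$$
Let $dx=m\mu_1+(1-m)\mu_2$, with $\mu_1,\mu_2$ compactly supported probability measures on $[0,1)$. Equations (7) and (8) give
$$2\psi\le2\mathcal C(x)-(1-m)\lambda\int r\,d\mu_2 .\tag{15}$$
In particular $\psi\le\psi_{\rm liq}$. Equality holds if and only if, for some $q$,
$$\Gamma_{m,q}(r)\text{ is maximal at }r=0,\qquad\Gamma_{m,q}(r)+\lambda r\text{ is maximal at }r=q.\tag{16}$$
Indeed, under (16), the choice $b=1/\hat x$ attains the bound in (7). If either condition fails, moving a little mass of $\mu_1=\delta_0$ or $\mu_2=\delta_q$ lowers (15) to first order.

Equation (7) also gives $|\psi-F|\le|m-1|\lambda/2$. Suppose the liquid is exact along a sequence with $\lambda\to0$ and $m\to m'\in(0,1)$. Then every limit point $q'$ of the overlaps has $A_{m'}(q')=2F$, and therefore
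$$dx_P=m'\delta_0+(1-m')\delta_{q'}.\tag{17}$$

## 3 Explicit solution of the $p$-spin model

### 3.1 The uncloned system

Take $\xi(r)=\beta^2r^p/2$ with $p\ge3$, and write $\Delta(\beta)=\beta^2/4-F(\beta)$. The following facts are known [21,22]. Let
$$\beta_c^2=\min_{0<r<1}\frac{-2\,(r+\log(1-r))}{r^p},$$
with minimiser $q_c$.

- For $\beta\le\beta_c$, $dx_P=\delta_0$ and $\Delta=0$.
- For $\beta>\beta_c$, $dx_P=m_c\delta_0+(1-m_c)\delta_{q_1}$ with $0<m_c<1$. Here $\Delta'=\frac\beta2(1-m_c)q_1^p>0$, and $(m_c,q_1)\to(1,q_c)$ as $\beta\downarrow\beta_c$.

At $\beta_c$ we set $(m_c,q_1)=(1,q_c)$.

The sign of $\Gamma_P''$ is that of the strictly concave function $\log(\xi''\hat x_P^2)$. So $\Gamma_P''$ has at most two zeros. By Rolle's theorem, for $\beta\ge\beta_c$ the function $\Gamma_P$ has exactly two global maxima, at $0$ and $q_1$. Both are non-degenerate and have value zero. Thus $q_*=0$ for $\beta<\beta_c$, and $q_*=q_1$ otherwise.

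### 3.2 Coupled copies: the phase diagram

Fix a real $m>1$. Theorem 2 applies with
$$V(q)=\tfrac12A_m(q)-\frac1m\Delta\big(m\beta\rho^{p/2}\big).$$
Call $q$ *liquid* if $m\beta\rho^{p/2}\le\beta_c$, and *glassy* otherwise.

**Theorem 3.**

**(a)** *There is a threshold $\epsilon_c(T)$ such that all maximisers of (11) are liquid for $\epsilon<\epsilon_c$ and glassy for $\epsilon>\epsilon_c$. It is zero for $T\le T_c$, positive and finite for $T_c<T<mT_c$, and infinite for $T\ge mT_c$. Every path from the region $T>mT_c$ to the glass meets a singularity of $\psi$.*

**(b)** *For $T$ just below $mT_c$, the overlap is continuous at the transition, and the line is exactly*
$$T=mT_c\,\rho^{p/2},\qquad\epsilon_c=\frac{Tq}{(1-q)(1+(m-1)q)}-\frac{p\,q^{p-1}}{2T}.$$
*Along it, $T=mT_c-p(m-1)T_c^2/(2\epsilon)+O(\epsilon^{-2})$.*

**(c)** *As $T\downarrow T_c$, the overlap jumps from $o(1)$ to $q_c+o(1)$ at the transition, and*
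$$\epsilon_c(T)\sim\frac{\delta C\,(T-T_c)^2}{(m-1)\,q_c\,T_c},$$
*where $\delta C=\beta_c^2\Delta''(\beta_c+)$ is the specific heat jump of one copy.*

**(d)** *If $p\ge5$ and $m$ is large enough, two liquids never coexist. Instead, at some temperatures and couplings, two glasses with different overlaps coexist.*

For $m=2$, the square-root law and the limit $2T_c$ were predicted in [1].

*Proof of (a).* The maximisers increase with $\lambda$ and tend to $1$ as $\lambda\to\infty$. This gives the threshold, and shows that it is finite exactly when $m\beta>\beta_c$.

For $T\le T_c$, equation (8) with $b=b_P$ gives $A_m(q_*)>2F=2V(q_*)$. So $q_*$, and every larger $q$, is glassy.

For the remaining temperatures, (12) and (13) give
$$2V(q)\le A_\nu(q)\qquad(0<\nu\le m).\tag{18}$$
If $T\ge T_c$, then $A_1=\beta^2/2$ and $\partial_\nu A_\nu(q)|_{\nu=1}=\Gamma_P(q)$. Hence $V(q)<\beta^2/4=V(0)$ wherever $\Gamma_P(q)<0$. For $T>T_c$, the maximisers therefore tend to $0$ with $\lambda$. Small $q$ is liquid because $m^{1-p/2}\beta<\beta_c$. So $\epsilon_c>0$.

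A maximiser exceeds $q_*$, so it remains admissible when $\beta$ varies slightly. Wherever $\psi(\beta,\lambda)$ is differentiable, we thus have $q=2\partial_\lambda\psi/(m-1)$ and
$$\frac\beta2\Big[1+(m-1)\Big(\frac{2\partial_\lambda\psi}{m-1}\Big)^p\Big]-\partial_\beta\psi=\rho^{p/2}\Delta'\big(m\beta\rho^{p/2}\big).$$
The left side is analytic wherever $\psi$ is. It vanishes identically for $T>mT_c$ and is positive in the glass. So $\psi$ cannot be analytic along a path joining the two.

*Proof of (b).* Let $q_g$ solve $m\beta\rho^{p/2}=\beta_c$. It tends to $1$ as $T\uparrow mT_c$. Both $A_m'$ and $A_m''$ tend to $-\infty$ at $1$. Hence $q_g$ is the unique maximiser of $A_m(q)+(m-1)\lambda q$ for
$$\lambda=-A_m'(q_g)/(m-1).$$
Now $V\le A_m/2$, with equality of values and derivatives at $q_g$. So $q_g$ is also the unique maximiser of (11), and this $\lambda$ is the threshold. The stated formulas follow by evaluating $A_m'$.

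*Proof of (c).* The one-step solution satisfies $\Gamma_{\nu,q}(q)=\Gamma'_{\nu,q}(q)=0$. At $(\nu,q,\beta)=(1,q_c,\beta_c)$ the Jacobian in $(\nu,q)$ is triangular. Its diagonal entries are $\partial_\nu\Gamma_{\nu,q}(q)>0$ and $\Gamma_P''(q_c)<0$.

The solution $(\nu,q_1)$ therefore continues analytically through $\beta_c$. Since $\partial_\beta\Gamma>0$, we have $\nu'(\beta_c)<0$. Its value $F_1=A_\nu(q_1)/2$ continues the glass free energy, so
$$\beta^2/4-F_1\sim\tfrac12\delta C\,(1-\beta/\beta_c)^2,\qquad\delta C=-\tfrac12\beta_c^3q_c^p\,\nu'(\beta_c)>0 .$$

Take $\beta$ slightly below $\beta_c$, so that $1<\nu<m$. By (10), $q_1$ maximises $A_\nu$ in a fixed neighbourhood of $q_c$. By (18), $V\le F_1$ there.

The function $\Gamma_{\nu,q_1}$ has double zeros at $0$ and $q_1$, and is $C^2$-close to the critical $\Gamma_P$ on compact sets. It is therefore non-positive. Using the corresponding $b$ in $W$ gives $V(q_1)\ge F_1$.

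As $(\beta,\lambda)\to(\beta_c,0)$, the proof of (a) shows that every maximiser approaches $0$ or $q_c$. The first branch is liquid, with value $\beta^2/4+o(\lambda)$. The second is glassy, with value $F_1+\frac12(m-1)\lambda(q_c+o(1))$. Equating the two and using $\lambda=\beta\epsilon$ gives (c).

*Proof of (d).* A liquid maximiser requires $\beta<\beta_c$. On the interval of liquid $q$ we have $V=A_m/2$, and
$$\frac{A_m''(q)}{m-1}\le\xi''(q)-\frac1m\le\binom p2\beta_c^2\,m^{-2+4/p}-\frac1m .$$
This is negative for $p\ge5$ and large $m$. So there is at most one liquid maximiser.

Let $e_0=\lim_{\beta\to\infty}F(\beta)/\beta$. As $m\to\infty$, $V$ converges locally uniformly on $[0,1)$ to
$$V_\infty(q)=\beta e_0q^{p/2}+\tfrac12\big[\log(1-q)+\xi(1)-\xi(q)-(1-q)\xi'(q)\big].$$
Moreover $V\to-\infty$ at $1$, uniformly in $m\ge2$.

The function $V_\infty$ is $C^2$, with $V_\infty'(0)=V_\infty''(0)=-1/2$. It is concave for small $\beta$. It is not concave at $\beta_c$, where $V(0)=V(q_c)$ for every $m$. Let $\beta_0<\beta_c$ be the infimum of the values of $\beta$ at which concavity fails. At $\beta_0$ the function is concave, and strictly so because it is analytic on $(0,1)$.

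Take $\beta$ near $\beta_0$ with $V_\infty$ not concave, and consider a maximal affine segment of its concave envelope. As $\beta\to\beta_0$, this segment has negative slope and its length tends to zero. It contains a point where $V_\infty''\ge0$, so it stays away from $q=0$.

Fix such a $\beta$. For large $m$, the envelope of $V$ has an affine segment of nearly the same slope, whose endpoints also stay away from $0$. These endpoints are two maximisers of (11) at some $\lambda>0$. Both are glassy, since $m\beta\rho^{p/2}\to\infty$. ∎

The liquid–liquid transition found in [1] for $p=4$, $m=2$ is therefore not a feature of all $m>1$. It is present in that case, as one can check by hand. The function $A_2$ first loses concavity at $q^2=(\sqrt{17}-3)/4$ and $\beta^2\approx1.47$. There $4\beta^2\rho^4\approx2.01<13/6\le\beta_c^2$. The double tangent that appears just beyond this point lies in the liquid range. It is also a double tangent of $V$, since $V\le A_2/2$ with equality in that range.

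### 3.3 Reaching the glass from the cloned liquid

We now take $m<1$.

**Theorem 4.** *Fix $T<T_c$, and let $m$ range over a compact interval of $(0,1)$ with $m_c$ in its interior. There are constants $c_\pm>0$ and curves*
$$m_\pm(\epsilon)=m_c\pm c_\pm\epsilon+O(\epsilon^2)$$
*such that, for all small $\epsilon>0$,*
$$\psi=\psi_{\rm liq}\iff m_-(\epsilon)\le m\le m_+(\epsilon).$$

*Proof.* By (17), it is enough to study (16) near $(m,q)=(m_c,q_1)$. Subscripts on $A$ now denote partial derivatives of $A_m(q)$ at that point. By (8),
$$A_m(q)-2F=-(1-m)\Gamma_P(q)+\int_0^1\hat x\,(b_P-1/\hat x)^2 .$$
Both terms are non-negative. The first is non-degenerate in $q$, and the second is non-degenerate in $m$ at fixed $q$. So the Hessian of $A$ is positive definite.

The second condition in (16) requires $\partial_qA_m(q)=(1-m)\lambda$. This defines an analytic function $q(m,\lambda)$. Put $\gamma(m,\lambda)=\Gamma_{m,q}(q)$.

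The function $\Gamma_{m,q}$ is close to $\Gamma_P$, which has only two global maxima, both non-degenerate. So (16) reduces to comparing local maxima near $0$ and near $q_1$:
$$\gamma+O(\lambda^2)\le0,\qquad\gamma+\lambda q+O(\lambda^2)\ge0.\tag{19}$$
The remainders are analytic in $(m,\lambda)$.

By (10), $\gamma=\varkappa(m-m_c)-\vartheta\lambda$ to first order, where
$$\varkappa=A_{mm}-A_{mq}^2/A_{qq}>0,\qquad\vartheta=-(1-m_c)A_{mq}/A_{qq}.$$
Write $m=m_c$, $q=q_1$ and $d=1-(1-m)q$. Direct differentiation gives
$$A_{mq}=-\frac{(1-m)q^2}{(1-q)d^2},\qquad A_{qq}=(1-m)\Big[\frac1{m(1-q)^2}-\frac{1-m}{md^2}-\xi''(q)\Big].$$
Since $\Gamma_P''(q_1)<0$, we have $\xi''(q)<(1-q)^{-2}$. Therefore
$$A_{qq}>\frac{(1-m)^2\,q\,(d+1-q)}{(1-q)^2d^2},\qquad 0<\vartheta<\frac{q(1-q)}{d+1-q}<\frac q2 .$$
The implicit function theorem turns (19) into the stated interval, with $c_+=\beta\vartheta/\varkappa$ and $c_-=\beta(q_1-\vartheta)/\varkappa$. ∎

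This corrects one point of [1]. For fixed $m<m_c$, an infinitesimal coupling does not produce the correlated liquid in the equilibrium system (1). That liquid is a branch which has to be selected by hand, as is done in practice [24].

The glass free energy computed in [1] is unaffected, and it now has an equilibrium derivation. At $m=m_c(T)$, the liquid formula is exact for every small $\epsilon>0$, and $-T\psi_{\rm liq}$ tends to the glass free energy as $\epsilon\to0$.

## 4 Conclusion

Formula (3) gives the quenched free energy of any hierarchy of clones in any mixed spherical model. For $m>1$ clones it reduces to the one-variable problem (11). In the $p$-spin model, this proves that coupling never removes the glass transition. It also shows that the phase diagram changes type when $p\ge5$ and $m$ is large. For $m<1$, the cloned liquid is an equilibrium phase at weak coupling precisely in the wedge of Theorem 4.

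We have not classified the transition lines for every pair $(p,m)$, although (11) determines them. Our proof also uses the spherical geometry, through which the energy available around a point depends only on its norm. For Ising spins, the recursion would have to follow the whole distribution of local magnetisations, and we leave that case open.
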